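\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathtools}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Prop}[Thm]{Proposition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bm}{\mathbf{m}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\ubr}{{\underline{\br}}}
\newcommand{\vep}{\varepsilon}
\newcommand{\df}{\colon}
\newcommand{\ov}{\overline}
\newcommand{\bil}[1]{\langle #1\rangle}
\newcommand{\rk}{\operatorname{rank}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Ima}{\operatorname{Im}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\diag}{\operatorname{diag}}
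\newcommand{\Flf}{\operatorname{Flf}}
\newcommand{\repvp}{\operatorname{rep}_{\mathrm{l.f.}}}
\newcommand{\bsm}{\left(\begin{smallmatrix}}
\newcommand{\esm}{\end{smallmatrix}\right)}

\begin{document}

\title[Change of symmetrizers: a short proof]
{Flags of locally free modules and change of symmetrizers: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $H(k)=H(C,kD,\Omega)$ be the algebras attached by Gei{\ss}, Leclerc and
Schr\"oer to a symmetrizable Cartan matrix. We give a short proof of their
theorem that the variety of flags of locally free submodules of a rigid locally
free $H(k)$-module is smooth and irreducible, and is a bundle of affine spaces
over the corresponding variety for $H(k-1)$. Each of the two assertions is
reduced to one system of linear equations, which has full rank because the
module is rigid. We also prove directly that canonical decompositions of rank
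vectors are the same for all $k$.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\numberwithin{equation}{section}
\tableofcontents

\parskip2mm


\section{Introduction}


\subsection{Overview}
Gei{\ss}, Leclerc and Schr\"oer \cite{GLS1} defined a finite-dimensional algebra
for every symmetrizable generalized Cartan matrix with a symmetrizer and an
orientation. The multiples of the symmetrizer give a tower of algebras $H(k)$,
each a quotient of the next. In \cite{GLS2} they showed that canonical
decompositions are constant along this tower, and that the flag varieties of
rigid locally free modules form a tower of affine space bundles over a smooth
irreducible base. The resulting equality of Euler characteristics enters their
Caldero--Chapoton formula \cite{GLS5}.

The aim of this note is to prove these results by linear algebra. A locally free
module is a tuple $x$ of matrices over truncated polynomial rings, and it is rigid
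when the map $f\mapsto fx-xf$ is onto. Its flags come from the base changes $g$
for which $w=g^{-1}xg$ is block upper triangular. There are two ways to make this
condition linear. If $w$ is fixed, the equation $gw=xg$ is linear in $g$. This
gives smoothness, irreducibility and the dimension. If the reduction of $g$ to
level $k-1$ is fixed, the condition is linear in the remaining coefficients of
$g$. This gives the bundle. In both cases rigidity implies that the system has
full rank, and Cramer's rule finishes the proof.

For path algebras, Caldero and Reineke \cite{CR} proved that quiver Grassmannians
of rigid modules are smooth, and Wolf \cite{W} obtained smoothness and
irreducibility for flags. Later treatments of this case \cite{Ma,Fe} work with
the general fiber of the universal incidence variety. For the algebras $H(k)$ the
only earlier proof known to us is that of \cite{GLS2}, which adapts Wolf's method.
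It views a flag as a module over the tensor product of $H(k)$ with a path algebra
of type $A$, studies the homological algebra of that tensor product, and carries
smoothness and irreducibility along a chain of five auxiliary varieties.
Surjectivity of the reduction map is then deduced from irreducibility, a
comparison of dimensions, and a separate proof that the image is closed. Here the
chain is replaced by a single vector bundle and the other steps are not needed.
The bundle statement no longer depends on smoothness or irreducibility, and it
comes with explicit local trivializations.

The individual tools are not new. The map $f\mapsto fx-yf$ goes back to Ringel
\cite{Ri}. The description of modules by matrices, and the comparison of rigid
modules by Nakayama's lemma, are in \cite{GLS1} and \cite[Section~2]{GLS2}.
Proposition~\ref{prp:transporter} is a form of the familiar fact that the orbit
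map of a rigid module is smooth with connected fibers. Bundles of homomorphisms,
and quiver Grassmannians as quotients of spaces of homomorphisms, occur in
\cite{CR,W,CFR,GLS2}. We shorten that construction by using isomorphisms from
block triangular modules, which are parametrized by a vector space. The
linearization in Section~\ref{ssec:bundle} is the one behind Hensel's lemma and
Greenberg's structure theorem \cite{Gr}. A version of it appears in
\cite[Lemma~4.9]{GLS2}, with a redundant system of equations of constant rank. We
use only the equations given by the arrows, and these turn out to be independent.

After recalling the definitions we state the two theorems.

\subsection{Definition of $H(k)$}
The field $K$ is algebraically closed, of any characteristic. Let $C=(c_{ij})$ be
an $n\times n$ integer matrix with $c_{ii}=2$ and $c_{ij}\le 0$ for $i\ne j$, and
let $D=\diag(c_1,\ldots,c_n)$ have positive integer entries with
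$c_ic_{ij}=c_jc_{ji}$. For $c_{ij}<0$ put $g_{ij}:=\gcd(|c_{ij}|,|c_{ji}|)$ and
$f_{ij}:=|c_{ij}|/g_{ij}$. An \emph{orientation} $\Omega$ is a choice of one of
the pairs $(i,j)$, $(j,i)$ whenever $c_{ij}<0$, such that no oriented cycle arises.

Consider the quiver with vertices $1,\ldots,n$, with a loop $\vep_i$ at each
vertex $i$, and with $g_{ij}$ arrows $j\to i$ for each $(i,j)\in\Omega$. For
$k\ge1$ the algebra $H(k)=H(C,kD,\Omega)$ is its path algebra modulo the relations
\begin{itemize}
\item[(H1)] $\vep_i^{kc_i}=0$ for each vertex $i$;
\item[(H2)] $\vep_i^{f_{ji}}\alpha=\alpha\vep_j^{f_{ij}}$ for each
$(i,j)\in\Omega$ and each arrow $\alpha\df j\to i$.
\end{itemize}
The element $\vep:=\sum_i\vep_i^{c_i}$ is central, and $H(k)/(\vep^s)=H(s)$ for
$1\le s\le k$.

An $H(k)$-module $M$ is \emph{locally free} with \emph{rank vector}
$\bm\in\N^n$ if its component $M_i$ is free of rank $m_i$ over
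$K[\vep_i]/(\vep_i^{kc_i})$ for every $i$. It is \emph{rigid} if
$\Ext^1_{H(k)}(M,M)=0$. We need the bilinear form of $H(1)$,
\[
\bil{\ba,\bb}:=\sum_{i=1}^n c_ia_ib_i-\sum_{(i,j)\in\Omega}c_i|c_{ij}|a_jb_i .
\]

\subsection{Canonical decompositions}
Direct summands of a locally free module are locally free. The \emph{type} of such
a module is the unordered list of the rank vectors of its indecomposable summands.
Let $\repvp(H(k),\bm)$ be the variety of locally free representations of rank
vector $\bm$ on the spaces $K^{kc_im_i}$. A type is the
$H(k)$-\emph{canonical decomposition} of $\bm$ if it is shared by all modules in a
dense open subset of this variety.

\begin{Thm}[{\cite[Theorem~1.1]{GLS2}}]\label{thm:canonical}
Every rank vector has a unique $H(k)$-canonical decomposition, and this
decomposition is the same for all $k\ge1$.
\end{Thm}

In \cite{GLS2} this is derived from the extension by Crawley-Boevey and Schr\"oer
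\cite{CBS} of a criterion of Kac \cite{K}. In Section~\ref{sec:canonical} we
instead lift the decomposition of a general $H(1)$-module directly.

\subsection{Flag varieties}
Let $\ubr=(\br_1,\ldots,\br_l)$ be a sequence of rank vectors with sum $\bm$, and
put
\[
d(\ubr):=\sum_{a<b}\bil{\br_a,\br_b}.
\]
Given a locally free $H(k)$-module $M$ of rank vector $\bm$, we write
$\Flf_\ubr(M)$ for the set of chains of submodules
$0=U_0\subseteq U_1\subseteq\cdots\subseteq U_l=M$ in which $U_a/U_{a-1}$ is
locally free of rank vector $\br_a$. It is a locally closed subvariety of a product
of ordinary flag varieties of the vector spaces $M_i$.

By Corollary~\ref{cor:rigid}, a rigid locally free $H(k)$-module $M$ of rank vector
$\bm$ exists either for all $k$ or for none, and it is unique up to isomorphism.
We set $\Flf_\ubr^{H(k)}:=\Flf_\ubr(M)$ if it exists, and
$\Flf_\ubr^{H(k)}:=\varnothing$ otherwise. For $k\ge2$ the module
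$M/\vep^{k-1}M$ is again rigid, and taking the image of a flag defines a map
\[
\pi_k\df\Flf_\ubr^{H(k)}\to\Flf_\ubr^{H(k-1)}.
\]
The main theorem is the following.

\begin{Thm}[{\cite[Theorem~1.2]{GLS2}}]\label{thm:main}
For fixed $\ubr$, the varieties $\Flf_\ubr^{H(k)}$ with $k\ge1$ are either all
empty or all non-empty. In the second case:
\begin{itemize}
\item[(a)] $\Flf_\ubr^{H(k)}$ is smooth and irreducible, and its dimension is
$k\cdot d(\ubr)$.
\item[(b)] For $k\ge2$ the map $\pi_k$ is a Zariski locally trivial fiber bundle
with fiber $\Aff^{d(\ubr)}$.
\end{itemize}
\end{Thm}

The two parts are Propositions~\ref{prp:smooth} and~\ref{prp:bundle}. Their proofs
rely on Section~\ref{sec:matrices} but not on Section~\ref{sec:canonical}.

\begin{Cor}[{cf.\ \cite[Corollary~1.3]{GLS2}}]
For $K=\C$ the Betti numbers of $\Flf_\ubr^{H(k)}$, and hence its Euler
characteristic, are the same for all $k$.
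\end{Cor}

\begin{proof}
In the classical topology $\pi_k$ is a fiber bundle with contractible fibers. It is
therefore a weak homotopy equivalence, and induces an isomorphism in singular
homology.
\end{proof}

\subsection{Notation}
Modules are left modules of finite dimension over $K$. Varieties may be reducible.
From now on $k\ge1$ is fixed, and we put
\[
H:=H(k),\qquad H_i:=K[\vep_i]/(\vep_i^{kc_i}),\qquad S:=\prod_iH_i,\qquad
Z:=K[\vep]/(\vep^k).
\]


\section{Matrices and reduction}\label{sec:matrices}


\subsection{Locally free modules as matrices}
For a rank vector $\ba$ let $E^\ba$ be the projective $S$-module
$\bigoplus_iH_i^{a_i}$. Put $A(\ba,\bb):=\Hom_S(E^\ba,E^\bb)$. Let $V(\ba,\bb)$ be
the space of tuples $x=(x_\alpha)$, indexed by the arrows $\alpha\df j\to i$ other
than the loops, of $K$-linear maps
\[
x_\alpha\df H_j^{a_j}\to H_i^{b_i}\qquad\text{with}\qquad
\vep_i^{f_{ji}}x_\alpha=x_\alpha\vep_j^{f_{ij}}.
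\]
Since $c_if_{ij}=c_jf_{ji}$ and $f_{ij}$, $f_{ji}$ are coprime,
$h:=c_i/f_{ji}=c_j/f_{ij}$ is an integer. Let the generator of $T:=K[t]/(t^{kh})$
act on $H_i$ as $\vep_i^{f_{ji}}$ and on $H_j$ as $\vep_j^{f_{ij}}$. These
$T$-modules are free of ranks $f_{ji}$ and $f_{ij}$, with bases consisting of the
lowest powers of the loops, and $t^h$ acts on both as $\vep$. So $x_\alpha$ is an
arbitrary matrix over $T$ of size $f_{ji}b_i\times f_{ij}a_j$. These matrices form
a free $Z$-module of rank $c_if_{ij}a_jb_i$. Similarly, the $b_i\times a_i$
matrices over $H_i$ form a free $Z$-module of rank $c_ia_ib_i$. Hence $A(\ba,\bb)$
and $V(\ba,\bb)$ are free over $Z$, and
\begin{equation}\label{eq:euler}
\rk_ZA(\ba,\bb)-\rk_ZV(\ba,\bb)=\bil{\ba,\bb}.
\end{equation}

Fix $\bm$ and abbreviate
\[
E:=E^\bm,\qquad A:=A(\bm,\bm),\qquad V:=V(\bm,\bm),\qquad G:=A^\times .
\]
Composition makes $V$ an $A$-bimodule on which $\vep$ acts centrally, and $G$ is
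open in the vector space $A$. Each $x\in V$ turns $E$ into an $H$-module $M_x$.
Every locally free module of rank vector $\bm$ is isomorphic to some $M_x$, and
$M_x\cong M_y$ if and only if $y=g^{-1}xg$ for some $g\in G$.

Let $1\le s\le k$. Truncation of matrix entries identifies $A/\vep^sA$ and
$V/\vep^sV$ with the corresponding spaces for $H(s)$, compatibly with products.
The image of $x$ defines the module $M_x/\vep^sM_x$. Since $\vep$ is nilpotent, an
element of $A$ is invertible as soon as its reduction is. In particular, $G$ maps
onto the corresponding group for $H(s)$.

\subsection{Two linear lemmas}
For $x,y\in V$ consider the $Z$-linear map
\[
\delta_{x,y}\df A\to V,\qquad f\mapsto fx-yf,
\]
and write $\delta_x:=\delta_{x,x}$. We call $x$ \emph{rigid} if $M_x$ is rigid.

\begin{Lem}\label{lem:ext}
We have $\Ext^1_H(M_x,M_y)=0$ if and only if $\delta_{x,y}$ is surjective.
\end{Lem}

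\begin{proof}
Every extension of $M_x$ by $M_y$ splits over $S$. So the extensions are the module
structures $\bsm y&v\\0&x\esm$ on $E\oplus E$ with $v\in V$. The $S$-linear
sections have the form $\bsm f\\1\esm$ with $f\in A$, and such a section is
$H$-linear exactly when $yf+v=fx$.
\end{proof}

\begin{Lem}\label{lem:cramer}
Let $B$ be a variety, and let $L\df B\to\Hom_K(K^p,K^q)$ and $c\df B\to K^q$ be
morphisms such that every $L(\beta)$ is surjective. Then
\[
\Sigma:=\{(\beta,z)\in B\times K^p\mid L(\beta)z=c(\beta)\}
\]
is a Zariski locally trivial bundle over $B$ with fiber $\Aff^{p-q}$. In particular
$\Sigma\to B$ is open, and if $B$ is smooth and irreducible, then so is $\Sigma$.
\end{Lem}

\begin{proof}
The base is covered by the open sets $B'$ on which some fixed $q\times q$ minor of
$L$ is invertible. Over $B'$, Cramer's rule expresses $q$ coordinates of $z$ as
regular functions of $\beta$ and of the other $p-q$ coordinates, which are
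arbitrary. So the preimage of $B'$ is $B'\times\Aff^{p-q}$. If $B$ is irreducible,
the non-empty sets among these preimages are irreducible and meet pairwise, so
$\Sigma$ is irreducible.
\end{proof}

\subsection{Rigid modules}

\begin{Prop}\label{prp:transporter}
Let $x\in V$ be rigid, let $W\subseteq V$ be any $K$-subspace, and put
\[
Y:=\{g\in G\mid g^{-1}xg\in W\}.
\]
Then the conjugates of $x$ lying in $W$ form an open subset of $W$. If $Y$ is
non-empty, it is smooth and irreducible of dimension $\dim A-\dim(V/W)$.
\end{Prop}

\begin{proof}
Let $W^\circ$ be the open set of all $w\in W$ for which $\delta_{w,x}$ is
surjective. Lemma~\ref{lem:cramer} applies to
\[
\Sigma:=\{(w,f)\in W^\circ\times A\mid fw=xf\}.
\]
So $\Sigma\to W$ is open, and $\Sigma$ is either empty, or smooth and irreducible of
dimension $\dim W+\dim A-\dim V$. If $g\in Y$ and $w=g^{-1}xg$, then
$M_w\cong M_x$, so $w\in W^\circ$ by Lemma~\ref{lem:ext}. Hence
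$g\mapsto(g^{-1}xg,g)$ is an isomorphism from $Y$ onto the open subset of $\Sigma$
where $f$ is invertible. Both claims follow.
\end{proof}

\begin{Cor}\label{cor:rigid}
Let $1\le s\le k$. An element of $V$ is rigid if and only if its image in
$V/\vep^sV$ is rigid over $H(s)$. Any two rigid elements of $V$ are conjugate.
\end{Cor}

\begin{proof}
By Nakayama's lemma, $\delta_x$ is surjective if and only if it is surjective modulo
$\vep^s$. By Proposition~\ref{prp:transporter} with $W=V$, the orbit of a rigid
element is open in $V$. Two such orbits therefore meet.
\end{proof}


\section{Canonical decompositions of rank vectors}\label{sec:canonical}


\subsection{Lifting direct sums}
In this section a subscript $0$ denotes reduction modulo $\vep$, so that $A_0$ and
$V_0$ are the matrix spaces for $H(1)$. We use a classical observation on matrices
of maximal rank, which goes back to Flanders \cite{Fl}.

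\begin{Lem}\label{lem:flanders}
Let $L$ and $L'$ be linear maps between two finite-dimensional vector spaces. If
$\rk(L+\lambda L')\le\rk(L)$ for all $\lambda\in K$, then
$L'(\Ker L)\subseteq\Ima L$.
\end{Lem}

\begin{proof}
Let $Lf_1,\ldots,Lf_r$ be a basis of $\Ima L$. Suppose that $Le=0$ and
$L'e\notin\Ima L$. The vectors $(L+\lambda L')f_1,\ldots,(L+\lambda L')f_r,L'e$ are
independent for $\lambda=0$, hence also for some $\lambda\ne0$. They then all lie in
the image of $L+\lambda L'$, a contradiction.
\end{proof}

\begin{Prop}\label{prp:type}
Let $x\in V$, and suppose that $\delta_{x_0}$ has maximal rank among the maps
$\delta_v\df A_0\to V_0$ with $v\in V_0$. Then $M_x$ and $M_{x_0}$ have the same
type.
\end{Prop}

\begin{proof}
Let $(\br_1,\ldots,\br_t)$ be the type of $M_{x_0}$, and write
$E=E^{\br_1}\oplus\cdots\oplus E^{\br_t}$. The hypothesis is invariant under
conjugation, so we may assume that $x_0$ is block diagonal with indecomposable
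blocks. The projections $e_1,\ldots,e_t\in A_0$ onto the blocks lie in
$\Ker\delta_{x_0}$. If $v\in V_0$ is concentrated in one off-diagonal block, say
$v=e_bve_a$ with $a\ne b$, then $v=\delta_v(e_b)$. Since
$\delta_{x_0}+\lambda\delta_v=\delta_{x_0+\lambda v}$, Lemma~\ref{lem:flanders}
shows that $v\in\Ima\delta_{x_0}$. Thus $\Ima\delta_{x_0}$ contains all elements
whose diagonal blocks vanish.

Suppose that $x=x'+\vep^sv$ with $s\ge1$, where $x'$ is block diagonal and the
diagonal blocks of $v$ vanish. At the start this holds with $s=1$. Choose $f\in A$
with $\delta_x(f)\equiv v\pmod\vep$, and put $g:=1+\vep^sf$. Then
\[
g^{-1}xg\equiv x-\vep^s\delta_x(f)\equiv x'\pmod{\vep^{s+1}}.
\]
So this conjugation increases $s$ and does not change $x_0$. Once $s=k$, the element
$x$ is block diagonal. Its blocks are indecomposable, because their reductions are
indecomposable and a non-zero module has non-zero reduction.
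\end{proof}

\subsection{Proof of Theorem~\ref{thm:canonical}}
We may assume $\bm\ne0$. There are finitely many lists $\tau$ of non-zero rank
vectors with sum $\bm$. For each of them, let $\cD_\tau\subseteq V_0$ be the set of
conjugates of block diagonal elements with block sizes $\tau$. It is constructible
by Chevalley's theorem, and $\cD_{(\bm)}=V_0$. Choose $\tau$ of maximal length such
that $\cD_\tau$ is dense. Remove from the interior of $\cD_\tau$ the closures of the
sets $\cD_{\tau'}$ with $\tau'$ longer than $\tau$. This leaves a non-empty open
subset of $V_0$ on which the type is $\tau$. Maximal rank of $\delta_{x_0}$ is also a
non-empty open condition. By Proposition~\ref{prp:type}, $M_x$ has type $\tau$ for
all $x$ in a non-empty open subset $\cU$ of $V$.

Put $\Gamma:=\prod_i\GL_{kc_im_i}(K)$. Base change defines a surjective morphism
$\Gamma\times V\to\repvp(H,\bm)$. So the target is irreducible, which gives
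uniqueness. The image of $\Gamma\times\cU$ is dense and constructible, so it contains
a dense open set. Hence $\tau$ is the $H(k)$-canonical decomposition, and $\tau$ was
chosen without reference to $k$. \qed


\section{Flags of locally free submodules}\label{sec:flags}


\subsection{Charts}
Write $E=E^{\br_1}\oplus\cdots\oplus E^{\br_l}$, and let $F$ be the flag with terms
$F_a:=E^{\br_1}\oplus\cdots\oplus E^{\br_a}$. We decompose
\[
A=A^+\oplus A^-,\qquad V=V^+\oplus V^-,
\]
where $A^+$ and $V^+$ consist of the block upper triangular elements, that is, those
preserving $F$, and
\[
A^-:=\bigoplus_{a<b}A(\br_a,\br_b),\qquad V^-:=\bigoplus_{a<b}V(\br_a,\br_b).
\]
The components of an element $v$ of $A$ or $V$ are written $v^+$ and $v^-$. By
\eqref{eq:euler},
\begin{equation}\label{eq:d}
\rk_ZA^--\rk_ZV^-=d(\ubr).
\end{equation}
The stabilizer $P:=G\cap A^+$ of $F$ is open in $A^+$. Let $N$ be the subgroup
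$1+A^-$ of $G$.

A flag in $\Flf_\ubr(M_x)$ has projective subfactors over $S$, so it splits over $S$
and equals $gF$ for some $g\in G$. Therefore
\begin{equation}\label{eq:flags}
\Flf_\ubr(M_x)=\{gF\mid g\in G,\ g^{-1}xg\in V^+\}.
\end{equation}
Replacing $x$ by $g^{-1}xg$ moves the flag $gF$ to $F$, so for local questions it is
enough to look near $F$. In the ambient product of ordinary flag varieties, the
\emph{big cell} is the open neighborhood of $F$ on which each block projection
$U_a\to F_a$ is bijective.

\begin{Lem}\label{lem:chart}
The map $u\mapsto uF$ is an isomorphism from
\[
X:=\{u\in N\mid u^{-1}xu\in V^+\}
\]
onto the intersection of $\Flf_\ubr(M_x)$ with the big cell.
\end{Lem}

\begin{proof}
The standard coordinates on the big cell identify it, via $u\mapsto uF$, with the
group of block lower unitriangular $K$-linear maps $u\df E\to E$ respecting the
vertices. Suppose that $uF$ is stable under $s\in S$. Then $u^{-1}su$ is block upper
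triangular. It is also block lower triangular with the same diagonal as the block
diagonal map $s$, so it equals $s$. Thus $uF$ is $S$-stable if and only if $u\in N$,
and the claim follows from \eqref{eq:flags}.
\end{proof}

From now on we regard $X$ as an open subset of $\Flf_\ubr(M_x)$.

\subsection{Smoothness and irreducibility}

\begin{Prop}\label{prp:smooth}
If $x$ is rigid and $\Flf_\ubr(M_x)$ is non-empty, then $\Flf_\ubr(M_x)$ is smooth and
irreducible of dimension $k\cdot d(\ubr)$.
\end{Prop}

\begin{proof}
Let $Y$ be as in Proposition~\ref{prp:transporter}, with $W=V^+$. By \eqref{eq:flags}
the morphism $\rho\df Y\to\Flf_\ubr(M_x)$, $g\mapsto gF$, is surjective. Since $Y$ is
irreducible, so is $\Flf_\ubr(M_x)$.

Take any point of $\Flf_\ubr(M_x)$. After conjugating $x$ we may assume that it lies in
$X$. Multiplication is an isomorphism $X\times P\to\rho^{-1}(X)$, with inverse
$g\mapsto(u,u^{-1}g)$, where $u\in X$ is the coordinate of $gF$. As $\rho^{-1}(X)$ is
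open in $Y$, the product $X\times P$ is smooth of dimension $\dim A-\dim V^-$. Since $P$
is open in $A^+$, it follows that $X$ is smooth of dimension $\dim A^--\dim V^-$. This
is $k\cdot d(\ubr)$ by \eqref{eq:d}.
\end{proof}

\subsection{The reduction map}\label{ssec:bundle}
Let $k\ge2$ and put $\eta:=\vep^{k-1}$, so that $\eta^2=0$. A bar denotes reduction
modulo $\eta$. In particular $\ov N$ is the group $N$ for $H(k-1)$, and we write
$\ov X$ for the whole chart of Lemma~\ref{lem:chart} in $\Flf_\ubr(M_{\bar x})$. Taking
images of flags is the map
\[
\pi\df\Flf_\ubr(M_x)\to\Flf_\ubr(M_{\bar x}),\qquad gF\mapsto\bar g\ov F .
\]

\begin{Prop}\label{prp:bundle}
If $x$ is rigid, then $\pi$ is a Zariski locally trivial fiber bundle with fiber
$\Aff^{d(\ubr)}$. In particular, it is surjective.
\end{Prop}

\begin{proof}
Take any point of the target. Since $G\to\ov G$ is onto, after conjugating $x$ we may
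assume that this point lies in $\ov X$. A flag $gF$ is in the big cell if and only if
the upper left corners $F_a\to F_a$ of $g$ are invertible, and this can be tested
modulo $\eta$. Hence $\pi^{-1}(\ov X)=X$, and on this set $\pi$ is the morphism
$u\mapsto\bar u$.

A $K$-linear section of $A^-\to A^-/\eta A^-$ gives a section $\sigma\df\ov N\to N$ of
the reduction map, and hence an isomorphism of varieties
\[
\ov N\times\eta A^-\to N,\qquad(\beta,z)\mapsto\sigma(\beta)(1+z).
\]
For $\beta\in\ov X$ put $y=y(\beta):=\sigma(\beta)^{-1}x\sigma(\beta)$. Then $y$ is
rigid, and $y^-\in\eta V^-$ because $\bar y$ is block upper triangular. Since
$\eta^2=0$, we have $(1+z)^{-1}y(1+z)=y-\delta_y(z)$ for $z\in\eta A^-$. Therefore
\begin{equation}\label{eq:system}
X\cong\{(\beta,z)\in\ov X\times\eta A^-\mid\delta_y(z)^-=y^-\},
\end{equation}
and $\pi$ becomes the first projection.

We claim that the linear map $\eta A^-\to\eta V^-$, $z\mapsto\delta_y(z)^-$, is
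surjective. Let $v\in V^-$. By rigidity, $v=\delta_y(f)$ for some $f\in A$. Since
$\eta y^-=0$, the element $\eta y$ is block upper triangular, and hence so is
\[
\delta_y(\eta f^+)=f^+(\eta y)-(\eta y)f^+ .
\]
It follows that $\delta_y(\eta f^-)^-=\delta_y(\eta f)^-=\eta v$, as claimed.

Lemma~\ref{lem:cramer} now applies to \eqref{eq:system}. The fiber has dimension
$\dim\eta A^--\dim\eta V^-=\rk_ZA^--\rk_ZV^-$, which is $d(\ubr)$ by \eqref{eq:d}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
By Corollary~\ref{cor:rigid}, either there is no rigid module of rank vector $\bm$ for
any $k$, and all the varieties are empty, or there is exactly one for each $k$, and
these modules are reductions of one another. In the latter case
Proposition~\ref{prp:bundle} shows that each $\pi_k$ is surjective, so the varieties
are all empty or all non-empty. The same proposition gives (b), and
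Proposition~\ref{prp:smooth} gives (a). \qed

\subsection{Example}
We write out the chart in the setting of \cite[Section~4.8]{GLS2}. Take $C$ of type
$A_2$, $D=\diag(1,1)$, $\Omega=\{(1,2)\}$ and $\br_1=\br_2=(1,1)$, so that $d(\ubr)=1$.
Then $x$ is a $2\times2$ matrix over $Z$, and $N$ consists of the pairs of matrices
$\bsm1&0\\a&1\esm$, $\bsm1&0\\b&1\esm$ with $a,b\in Z$. The chart $X$ is given by
\[
x_{21}+x_{22}b-a(x_{11}+x_{12}b)=0 .
\]
For the rigid element $x=\bsm1&0\\0&1\esm$ this reads $a=b$. So $X\cong Z\cong\Aff^k$,
and $\pi$ forgets the top coefficient. For the non-rigid element $x=\bsm0&1\\0&0\esm$ it
reads $ab=0$. If $k=3$ and $\beta$ is the point $a=b=\vep$, the left side of the
equation in \eqref{eq:system} is identically zero and the right side is not. This flag
does not lift, so rigidity cannot be dropped.


\end{document}
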